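\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\p{\partial}
\def\ve{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Root sums for orbifold projective lines]{Root Sums for Gromov--Witten Invariants of Orbifold Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We express every genus zero primary Gromov--Witten invariant of an orbifold projective line with at most three orbifold points and non-negative Euler characteristic as a finite sum over roots.
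Moreover, we prove that the correlators of the elliptic cases are Eisenstein series, and we count in closed form the convex triangulations of the sphere with prescribed valences.
\end{abstract}
\maketitle

\section{Introduction}

Let $A=(a_1,a_2,a_3)$ be a triple of positive integers with $a_1\le a_2\le a_3$, and let $\PP^1_A$ be the projective line with orbifold points of these orders. Its Euler characteristic is $\chi_A:=1/a_1+1/a_2+1/a_3-1$.
For $\chi_A>0$, the quantum cohomology of $\PP^1_A$ is the Frobenius manifold of an extended affine Weyl group \cite{DZ,MT,R}. For $\chi_A=0$, it is mirror to a simple elliptic singularity and its correlators are quasi-modular forms \cite{KS,MR,ST}.

These descriptions determine the invariants, but they do not evaluate them. The explicit potentials in the literature were found one type at a time, from Hurwitz numbers, residues or the WDVV equations; see \cite{BvG,IST2,R} for $\chi_A>0$ and \cite{ST,SZ} for $\chi_A=0$.
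For the singularities of type $A$, a closed formula for all genus zero invariants was found by Pandharipande--Pixton--Zvonkine \cite{PPZ}. To our knowledge, no uniform closed formula in terms of the root system has been available for $\PP^1_A$. In this paper we shall give one for all $A$ with $\chi_A\ge0$.

For $d\in\ZZ$, let $R_d$ be the finite set of integer arrays $\alpha=(\alpha_{i,r})$, $1\le i\le 3$, $1\le r\le a_i$, such that
\begin{equation}\label{eq:Rd}
\sum_{r=1}^{a_i}\alpha_{i,r}=d\quad(i=1,2,3),\qquad \sum_{i,r}\alpha_{i,r}^2=d^2+2 .
\end{equation}
These arrays are the real roots of the star-shaped diagram attached to $A$. Put $\zeta_i:=e^{2\pi\sqrt{-1}/a_i}$ and
\begin{equation}\label{eq:ew}
\ve(\alpha):=\prod_{i,r}\zeta_i^{-r\alpha_{i,r}},\qquad
w_{i,j}(\alpha):=\frac1{a_i}\sum_{r=1}^{a_i}\alpha_{i,r}\,\zeta_i^{rj}.
\end{equation}
Let $\Delta_{i,j}$, $1\le j<a_i$, be the class of the twisted sector of age $j/a_i$ at the $i$-th point. An invariant $\langle\Delta_{i_1,j_1},\dots,\Delta_{i_n,j_n}\rangle_N$ of genus zero and degree $N$ vanishes unless
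\begin{equation}\label{eq:dim}
\sum_{\nu=1}^n\Big(1-\frac{j_\nu}{a_{i_\nu}}\Big)+N\chi_A=2 .
\end{equation}
Our main result evaluates the remaining ones. We state here the case $N\ge1$.

\begin{thm*}[Theorem~\ref{thm:main}]
Suppose that $\chi_A\ge0$, $N\ge1$ and \eqref{eq:dim} holds. Then
\[
\langle\Delta_{i_1,j_1},\dots,\Delta_{i_n,j_n}\rangle_N
=\sum_{k\mid N}k^{n-3}\sum_{\alpha\in R_{N/k}}\ve(\alpha)^k\prod_{\nu=1}^n w_{i_\nu,j_\nu}(\alpha).
\]
\end{thm*}

Next, we sum over $N$ in the elliptic cases. This sharpens quasi-modularity: no cusp form ever occurs.

\begin{thm*}[Theorem~\ref{thm:eis}]
Let $A$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Every genus zero correlator of $n$ twisted classes is an explicit linear combination of Eisenstein series of weight $n-2$ and level $a_3$, indexed by the roots of $E_6$, $E_7$ or $E_8$, respectively.
\end{thm*}

As an application, we obtain an enumeration in which Gromov--Witten theory does not appear.

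\begin{thm*}[Theorem~\ref{thm:belyi} and Corollary~\ref{cor:tri}]
Suppose that $\chi_A\ge0$. The weighted number of genus zero Belyi maps with prescribed ramification indices, bounded by $a_i$ over the $i$-th branch point, is an explicit finite sum over roots. In particular, this holds for triangulations of the sphere with any prescribed valences at most six.
\end{thm*}

Such triangulations were parametrized by Thurston \cite{T}. Engel--Smillie \cite{ES} found their total number, with suitable weights, from the Siegel--Weil formula. Engel--Goedgebeur--Smillie \cite{EGS} counted fullerenes by identifying modular forms from finitely many computed coefficients. Our formula covers all valences at once and needs no initial data.

The proof starts from a sum of trilogarithms over roots which solves the WDVV equations. Solutions of this kind are known: see Bryan--Gholampour \cite{BG} for finite root systems and Strachan \cite{St} for the elliptic analogue. Brini--Ma--Strachan \cite{BMS} identified the former with the almost duals, in the sense of Dubrovin \cite{D}, of the manifolds of \cite{DZ}. We derive the version that we need, using the support argument familiar from the denominator identity \cite{K}.
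The main step is to expand this solution at the character $\ve$, to show that it has no terms of degree below two, and to identify its part of degree two with the Gromov--Witten potential. The identification uses the uniqueness theorem of Ishibashi--Shiraishi--Takahashi \cite{IST1}.
A related idea is due to Satake \cite{Sa} (see also \cite{KM}), who recovers the Frobenius structure of a finite Coxeter group from the Taylor coefficients of suitable basic invariants at a Coxeter eigenvector. The same roots enter the Hirota equations of Milanov--Shen--Tseng \cite{MST}.
We do not treat the case $\chi_A<0$.

\section{Notations and Terminologies}

From now on we assume that $\chi:=\chi_A\ge0$. If $\chi=0$, we put $\ell:=a_3$, which is a multiple of $a_1$ and $a_2$.

\subsection{Gromov--Witten potential}
Let $H$ be the vector space with coordinates $\tau$ and $t=(t_{i,j})$, $1\le j<a_i$, and let $H_0:=\{\tau=0\}$. Put $q:=e^\tau$ and
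\[
b:=\sum_{i,j}\frac1{a_i}\,dt_{i,j}\otimes dt_{i,a_i-j}.
\]
The form $b$ is non-degenerate on $H_0$. We write $\nabla\varphi\in H_0$ for the gradient in $t$ of a function $\varphi$ with respect to $b$. Subscripts $u,v,\dots\in H$ and $\tau$ denote directional derivatives.

\begin{defn}
The genus zero potential of $\PP^1_A$ is
\[
\F_A:=\frac12t_0^2\tau+\frac12t_0\,b(t,t)+G_A,\qquad
G_A:=\sum_{N,n}\frac{q^N}{n!}\langle\Delta,\dots,\Delta\rangle_N ,
\]
where $\Delta=\sum t_{i,j}\Delta_{i,j}$ is inserted $n$ times, and $n\ge3$ if $N=0$. The variables $t_0$ and $\tau$ are dual to the unit and to the class of a point.
\end{defn}

\begin{defn}
We grade $\CC[[t,q]]$ by $\deg t_{i,j}:=1-j/a_i$ and $\deg q:=\chi$. The part of degree $m$ of a series $\varphi$ is denoted by $[\varphi]_m$. Tensors are graded by $\deg dt_{i,j}:=\deg t_{i,j}$ and $\deg d\tau:=0$.
\end{defn}

Thus $b$ has degree one, and $G_A$ has degree two by \eqref{eq:dim}. In a homogeneous series, the coefficient of each $q^N$ is a polynomial in $t$.

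\subsection{Uniqueness theorem}
For $G\in\CC[[t,q]]$ and $u,v,w,z\in H$, put
\[
T_G(u,v,w,z):=b(\nabla G_{uv},\nabla G_{wz})+b(u,v)\,G_{wz\tau}+G_{uv\tau}\,b(w,z).
\]
The WDVV equations for $\frac12t_0^2\tau+\frac12t_0b(t,t)+G$ say that $T_G$ is a symmetric tensor. The following is Theorem~3.1 of \cite{IST1}, combined with the fact, proved in the same paper, that $\F_A$ satisfies its hypotheses.

\begin{thm}[\cite{IST1}]\label{thm:IST}
Let $G\in\CC[[t,q]]$ be homogeneous of degree two. Then $G=G_A$ if the following conditions hold$:$
\begin{enumerate}
\item[(i)] $G|_{q=0}=G^{(1)}+G^{(2)}+G^{(3)}$ with $G^{(i)}\in\CC[t_{i,1},\dots,t_{i,a_i-1}]$.
\item[(ii)] $\p^3G^{(i)}/\p t_{i,j_1}\p t_{i,j_2}\p t_{i,j_3}=1/a_i$ whenever $j_1+j_2+j_3=a_i$.
\item[(iii)] The monomial $q\prod_{a_i>1}t_{i,1}$ has coefficient one in $G$.
\item[(iv)] $T_G$ is symmetric.
\end{enumerate}
\end{thm}

Condition (ii) says that the product at $t=q=0$ is the orbifold cup product.

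\subsection{Roots}
Let $Q$ be the lattice of integer arrays $\alpha=(\alpha_{i,r})$ for which $\sum_r\alpha_{i,r}$ does not depend on $i$. We call this number the {\it rank} $\rk\alpha$. Put $(\alpha,\beta):=\sum\alpha_{i,r}\beta_{i,r}-\rk\alpha\cdot\rk\beta$, so that
\begin{equation}\label{eq:norm}
(\alpha,\alpha)=\chi\,(\rk\alpha)^2+\sum_{i,r}\Big(\alpha_{i,r}-\frac{\rk\alpha}{a_i}\Big)^2 .
\end{equation}
In terms of the unit arrays $e_{i,r}$, a basis of $Q$ is given by the {\it simple roots}
\[
\gamma_0:=e_{1,1}+e_{2,1}+e_{3,1},\qquad \gamma_{i,r}:=e_{i,r+1}-e_{i,r}\quad(1\le r<a_i).
\]
Their Gram matrix is the Cartan matrix of a star-shaped diagram. For $\chi>0$ it is of type $ADE$. For $\chi=0$ it is of affine type $E$, and the radical is spanned by the array $\delta$ with $\delta_{i,r}=\ell/a_i$. We have $w_{i,j}(\delta)=0$ and
$\ve(\delta)=\prod_i(-1)^{(a_i+1)\ell/a_i}=1$.

In both cases $R:=\bigcup_dR_d=\{\alpha\mid(\alpha,\alpha)=2\}$ is the set of real roots \cite[Proposition~5.10]{K}. Let $W$ be the Weyl group, $Q_+$ the monoid spanned by the simple roots, and $R_+:=R\cap Q_+$. Then $R_+$ consists of the roots of positive rank and the roots $e_{i,s}-e_{i,r}$ with $r<s$. The reflection in a simple root $\gamma$ permutes $R_+\setminus\{\gamma\}$.

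\begin{lem}\label{lem:roots}
We have $R_0=\{e_{i,r}-e_{i,s}\mid r\ne s\}$. For $d>0$, let $0\le d_i<a_i$ be the residue of $d$ modulo $a_i$, and put $m(d):=\chi d^2+\sum_id_i(a_i-d_i)/a_i$. Then one of the following holds$:$
\begin{enumerate}
\item[(a)] $m(d)>2$ and $R_d$ is empty.
\item[(b)] $m(d)=2$ and $R_d$ consists of all arrays of rank $d$ with $|\alpha_{i,r}-d/a_i|<1$ for all $i,r$.
\item[(c)] $\chi=0$, $\ell\mid d$ and $R_d=R_0+(d/\ell)\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
The description of $R_0$ follows from \eqref{eq:Rd}. By \eqref{eq:norm}, $m(d)$ is the minimum of $(\alpha,\alpha)$ in rank $d$, and it is attained exactly at the arrays in (b). The lattice is even, and $m(d)=0$ only if a multiple of $\delta$ has rank $d$.
\end{proof}

\subsection{The root sum}
Put
\[
y_{i,r}:=\frac1{a_i}\sum_{j=1}^{a_i-1}\zeta_i^{rj}t_{i,j},\qquad X_{i,r}:=\zeta_i^{-r}e^{y_{i,r}} .
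\]
The $y_{i,r}$ identify $H_0$ with the space of arrays satisfying $\sum_ry_{i,r}=0$ for each $i$, and $b(t,t)=\sum y_{i,r}^2$. For $\alpha\in Q$ we write
\[
y(\alpha):=\sum_{i,r}\alpha_{i,r}y_{i,r}=\sum_{i,j}w_{i,j}(\alpha)t_{i,j},\qquad
X^\alpha:=\prod_{i,r}X_{i,r}^{\alpha_{i,r}}=\ve(\alpha)e^{y(\alpha)} .
\]
Let $\Li_m(x):=\sum_{k\ge1}k^{-m}x^k$. For $m\le0$ this is a rational function whose only pole is at $x=1$, of order $1-m$. Its value at infinity is $-1$ for $m=0$ and $0$ for $m<0$. Note that $\ve(\alpha)\ne1$ for $\alpha\in R_0$.

\begin{defn}
Define $\Phi_A:=\Phi^0+\Phi^+\in\CC[[t,q]]$ by
\begin{align*}
\Phi^0&:=\sum_{i,r}\frac{a_i}{12}\,y_{i,r}^3+\frac12\sum_{\alpha\in R_0}\sum_{n\ge3}\Li_{3-n}(\ve(\alpha))\frac{y(\alpha)^n}{n!},\\
\Phi^+&:=\sum_{d\ge1}\sum_{\alpha\in R_d}\Li_3(q^dX^\alpha).
\end{align*}
\end{defn}

\section{Main Theorem}

\begin{thm}\label{thm:main}
We have $G_A=[\Phi_A]_2$. Explicitly, assume \eqref{eq:dim} and put $\Pi(\alpha):=\prod_{\nu}w_{i_\nu,j_\nu}(\alpha)$. Then
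\[
\langle\Delta_{i_1,j_1},\dots,\Delta_{i_n,j_n}\rangle_N=
\begin{cases}
\displaystyle\sum_{k\mid N}k^{n-3}\sum_{\alpha\in R_{N/k}}\ve(\alpha)^k\,\Pi(\alpha)&\text{if } N\ge1,\\[4mm]
\displaystyle\kappa+\frac12\sum_{\alpha\in R_0}\Li_{3-n}(\ve(\alpha))\,\Pi(\alpha)&\text{if } N=0,
\end{cases}
\]
where $\kappa=1/(2a_i)$ if $n=3$ and $i_1=i_2=i_3=i$, and $\kappa=0$ otherwise.
\end{thm}

\begin{rem}
Let $\chi>0$. By the mirror theorems of \cite{MT,R,IST2}, the same formula gives the potentials of the extended affine Weyl groups of type $ADE$ and of the affine cusp polynomials.
\end{rem}

The explicit formulas are the derivatives of $\Phi_A$ at $t=0$, so it suffices to apply Theorem~\ref{thm:IST} to $[\Phi_A]_2$. We begin with five lemmas.

Let $V:=\CC\oplus H$, with an additional coordinate $\sigma$ and the non-degenerate form
\[
g:=d\sigma\otimes d\tau+d\tau\otimes d\sigma-\chi\,d\sigma\otimes d\sigma+b .
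\]
The dual form satisfies $(\sigma,\sigma)=0$, $(\sigma,\tau)=1$ and $(\tau,\tau)=\chi$. We identify $\alpha\in Q$ with the linear function $(\rk\alpha)\tau+y(\alpha)$ on $V$. By \eqref{eq:norm}, this embeds $Q$ isometrically in $V^*$. Hence $W$ acts on $V$ by isometries fixing $\p_\sigma$. We write $\xi^\sharp\in V$ for the vector dual to $\xi\in V^*$. Consider the cubic form
\[
P:=\frac12\sigma^2\tau-\frac{\chi}6\sigma^3+\frac12\sigma\,b(t,t)
+\frac1{12}\sum_{i}\Big(a_i\sum_ry_{i,r}^3+\sum_{r<s}(y_{i,s}-y_{i,r})^3\Big).
\]
Its tensor $P'''$ of third derivatives satisfies $P'''(\p_\sigma,\cdot,\cdot)=g$.

For a symmetric $3$-tensor $S$ on $V$, put
\[
D(S)(u,v,w,z):=\big(S(u,w,\cdot),S(v,z,\cdot)\big)-\big(S(u,z,\cdot),S(v,w,\cdot)\big).
\]
This tensor has the symmetries of a curvature tensor. It vanishes if and only if the product defined by $S$ and $g$ is associative.

\begin{lem}\label{lem:cubic}
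We have $D(P''')=0$. For every simple root $\gamma$, the form $P-\gamma^3/12$ is invariant under the reflection in $\gamma$.
\end{lem}
\begin{proof}
Fix $i$ and drop it from the notation. The functions $h_r:=y_1+\dots+y_r-ry_{r+1}$, $1\le r<a$, are orthogonal, with $(h_r,h_r)=r(r+1)$ and $(h_r,y_1)=1$. This gives the first two of the identities
\begin{gather*}
y_1=\sum_r\frac{h_r}{r(r+1)},\qquad \sum_ry_r^2=\sum_r\frac{h_r^2}{r(r+1)},\\
a\sum_r(y_r-\bar y)^3+\sum_{r<s}(y_s-y_r)^3=-2\sum_r\frac{h_r^3}{r(r+1)} .
\end{gather*}
We prove the third for arbitrary $y\in\CC^a$ with mean $\bar y$, by induction on $a$. Both sides are translation invariant, so we may assume $y_1+\dots+y_{a-1}=0$. Put $x:=y_a$ and $p_k:=\sum_{r<a}y_r^k$. Then
\begin{align*}
a\sum_r(y_r-\bar y)^3&=ap_3-3p_2x+\frac{(a-1)(a-2)}a\,x^3,\\
\sum_{r<a}(x-y_r)^3&=(a-1)x^3+3p_2x-p_3 .
\end{align*}
So the left hand side increases by $2(a-1)^2x^3/a$ when we pass from $a-1$ to $a$. The right hand side does too, since $h_{a-1}=-(a-1)x$.

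These identities, together with $\sum_{r<a}1/(r(r+1))=1-1/a$, give
\[
P=\frac12\sigma^2\gamma_0-\frac13\sigma^3+\sum_{i}\sum_{r<a_i}\frac{(\sigma-h_{i,r})^3}{6r(r+1)} .
\]
The functions $\sigma$, $\gamma_0$ and $\sigma-h_{i,r}$ are coordinates on $V$, and each $\sigma-h_{i,r}$ is orthogonal to all the others. Hence the algebra defined by $P'''$ is a product of unital algebras of dimension at most two. It is therefore associative.

The reflection in $\gamma_0$ fixes $\sigma-h_{i,r}$ and $\sigma':=\sigma-\gamma_0/2$. The claim for $\gamma_0$ follows from
\[
\frac12\sigma^2\gamma_0-\frac13\sigma^3-\frac1{12}\gamma_0^3=\frac14\sigma'\gamma_0^2-\frac13\sigma'^3 .
\]
The reflection in $\gamma_{i,r}$ exchanges $y_{i,r}$ and $y_{i,r+1}$, and the claim for it follows from the definition of $P$.
\end{proof}

Now consider the formal series in the symbols $e^\beta$, $\beta\in Q_+$, given by
\[
C:=P'''+\sum_{\alpha\in R_+}\Li_0(e^\alpha)\,\alpha^{\otimes3},\qquad D(C)=\sum_{\beta}D_\beta\,e^\beta .
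\]
We put $D_\beta:=0$ for $\beta\notin Q_+$. For $\xi\in V^*$ and a symmetric bilinear form $m$, define
\[
(\xi^2\wedge m)(u,v,w,z):=\xi(u)\xi(w)m(v,z)+m(u,w)\xi(v)\xi(z)-(w\leftrightarrow z).
\]
Since $D(\xi^{\otimes3})=0$, for a scalar $f$ we have
\begin{equation}\label{eq:rankone}
D(S+f\xi^{\otimes3})=D(S)+f\cdot\xi^2\wedge S(\xi^\sharp,\cdot,\cdot).
\end{equation}
If $m$ vanishes on $\ker\xi\times\ker\xi$, then $m=\xi\otimes\xi'+\xi'\otimes\xi$ for some $\xi'$, and so $\xi^2\wedge m=0$.

\begin{lem}\label{lem:weyl}
We have $D_{w\beta}=w\cdot D_\beta$ for all $w\in W$ and $\beta\in Q$.
\end{lem}
\begin{proof}
Let $s$ be the reflection in a simple root $\gamma$. Write $C=C'+f\gamma^{\otimes3}$, where
\[
f:=\Li_0(e^\gamma)+\frac12=\frac{1+e^\gamma}{2(1-e^\gamma)} .
\]
The series $C'$ is supported on the monoid $Q_+\cap sQ_+$, which meets each coset of $\ZZ\gamma$ in a finite set. By Lemma~\ref{lem:cubic}, $C'$ is $s$-invariant. By \eqref{eq:rankone},
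\[
D(C)=D(C')+fY,\qquad Y:=\gamma^2\wedge C'(\gamma^\sharp,\cdot,\cdot).
\]
Here $D(C')$ is invariant and $Y$ is anti-invariant under $s$.

Fix a coset of $\ZZ\gamma$. It is stable under $s$, so the sum $S$ of the coefficients of $C'$ over it is an $s$-invariant tensor. Then $S(\gamma^\sharp,\cdot,\cdot)$ vanishes on $\ker\gamma\times\ker\gamma$. Hence the coefficients of $Y$ over the coset have sum zero, that is, this part of $Y$ is divisible by $1-e^\gamma$. The corresponding part of $fY$ is thus a finite sum. It is $s$-invariant, because $f$ is anti-invariant as a rational function.
\end{proof}

\begin{lem}\label{lem:wdvv}
There is a series $\Theta$, with $\Theta=0$ if $\chi>0$ and $\Theta\in q^\ell\CC[[q^\ell]]$ if $\chi=0$, such that for $\Psi:=\Phi_A+\Theta$ the tensor
\begin{equation}\label{eq:dual}
T_\Psi(u,v,w,z)+\chi\,\Psi_{uv\tau}\Psi_{wz\tau}
\end{equation}
on $H$ is symmetric.
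\end{lem}
\begin{proof}
Suppose that $D_\beta\ne0$. By Lemma~\ref{lem:weyl}, $W\beta\subset Q_+$. An element $\beta'\in W\beta$ of minimal height satisfies $(\beta',\gamma)\le0$ for all simple roots $\gamma$. Hence $(\beta,\beta)=(\beta',\beta')\le0$, and $\beta$ lies in the radical. Moreover $D_0=0$ by Lemma~\ref{lem:cubic}. So $D(C)=0$ if $\chi>0$.

Let $\chi=0$ and $K:=D_{m\delta}$ with $m\ge1$. Since $C(\p_\sigma,\cdot,\cdot)=g$, the tensor $K$ descends to $V/\CC\p_\sigma\simeq H$, and it is $W$-invariant. For $\alpha\in R$, the product of the reflections in $\alpha+\delta$ and $\alpha$ acts on this space by $u\mapsto u-\delta(u)\alpha^\sharp$. By Zariski density, $K$ is invariant under $u\mapsto u+\tau(u)\lambda$ for all $\lambda\in H_0$. Taking the terms linear in $\lambda$, we obtain
\[
K(\lambda,v,w,z)=0,\qquad K(\p_\tau,z,\lambda,v)+K(\p_\tau,v,\lambda,z)=0
\]
for $v,w,z\in H_0$. So $K(\p_\tau,\cdot,\cdot,\cdot)$ is alternating on $H_0$, and it vanishes there by the Bianchi identity. The remaining component $K(\p_\tau,\cdot,\p_\tau,\cdot)$ is an invariant symmetric form on $H_0$. It is a multiple of $b$, since $W$ acts irreducibly on $H_0$. Therefore
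\[
D(C)=-\theta\cdot\tau^2\wedge b\quad\text{for some }\theta\in e^\delta\CC[[e^\delta]].
\]
We have $\tau^\sharp=\p_\sigma$ and $\tau^2\wedge g=\tau^2\wedge b$. So \eqref{eq:rankone} gives $D(C+\theta\,\tau^{\otimes3})=0$. For $\chi>0$ we put $\theta:=0$.

Collect the terms of this identity according to the rank of $\beta$. In each rank it is an identity in the ring $\CC[Q][(1-e^\alpha)^{-1}\mid\alpha\in R_0]$. As $\ve(\alpha)\ne1$ for $\alpha\in R_0$, we may substitute $e^\beta\mapsto q^{\rk\beta}X^\beta$. Define $\Theta$ so that $\Theta_{\tau\tau\tau}$ is the image of $\theta$. Using $\Li_0(x)+\Li_0(x^{-1})=-1$, we see that $C+\theta\,\tau^{\otimes3}$ becomes the tensor of third derivatives of
\[
\frac12\sigma^2\tau-\frac\chi6\sigma^3+\frac12\sigma\,b(t,t)+\Psi .
\]
For this tensor, the pairing of the products $u\cdot v$ and $w\cdot z$ of vectors in $H$ is \eqref{eq:dual}. It is symmetric by associativity.
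\end{proof}

Write $\Psi=\sum_{N\ge0}q^N\Psi_N(t)$, so that $\Psi_0=\Phi^0$. We need the first two coefficients explicitly.
Each term of $\Phi^0$ involves a single index $i$. Put $a:=a_i$. For $\alpha=e_{i,r}-e_{i,s}$ and $\rho:=\zeta_i^{s-r}$, we have $\ve(\alpha)=\rho$ and $w_{i,j}(\alpha)=\zeta_i^{rj}(1-\rho^j)/a$. Summing over $r$, we find that the derivative of $\Phi^0$ at $t=0$ with respect to $t_{i,j_1},\dots,t_{i,j_n}$, $n\ge3$, vanishes unless $a\mid\sum j_\nu$. In that case it equals
\begin{equation}\label{eq:zero}
\frac{\delta_{n,3}}{2a}+\frac1{2a^{n-1}}\sum_{\rho^a=1,\ \rho\ne1}\Li_{3-n}(\rho)\prod_{\nu=1}^n(1-\rho^{j_\nu}),
\end{equation}
where $\delta_{n,3}$ is Kronecker's delta. By Lemma~\ref{lem:roots}, we also have
\begin{equation}\label{eq:one}
\Psi_1=\prod_{i=1}^3\sum_{r=1}^{a_i}X_{i,r}.
\end{equation}

\begin{lem}\label{lem:low}
The series $\Psi_0$ and $q\Psi_1$ have no terms of degree less than two. The monomial $q\prod_{a_i>1}t_{i,1}$ has degree two and has coefficient one in $q\Psi_1$.
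\end{lem}
\begin{proof}
The degrees occurring in $\Psi_0$ are positive integers, so we must exclude degree one. In that case the numbers $m_\nu:=a-j_\nu$ have sum $a$. The summand in \eqref{eq:zero} is the value at $\rho$ of
\[
L(x):=\Li_{3-n}(x)\prod_\nu(1-x^{-m_\nu}).
\]
This is a Laurent polynomial with $L(1)=0$. Its exponents lie between $1-a$ and $0$, and its constant term is $L(\infty)=-\delta_{n,3}$. So the sum in \eqref{eq:zero} is $-a\delta_{n,3}$, and \eqref{eq:zero} vanishes.

A monomial $\prod_\nu t_{i,j_\nu}$ occurs in $\sum_rX_{i,r}$ only if $\sum j_\nu\equiv1$ modulo $a_i$. Its degree is then at least $1-1/a_i$. The coefficient of $t_{i,1}$ is one if $a_i>1$, and $X_{i,1}=1$ if $a_i=1$. Since $\chi+\sum_i(1-1/a_i)=2$, the claims on $q\Psi_1$ follow from \eqref{eq:one}.
\end{proof}

\begin{lem}\label{lem:key}
The series $\Psi$ has no terms of degree less than two.
\end{lem}
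\begin{proof}
For $u,v\in H_0$, equate the values of \eqref{eq:dual} at $(\p_\tau,\p_\tau,u,v)$ and at $(\p_\tau,u,\p_\tau,v)$. The terms with $q^N$, $N\ge1$, give
\begin{equation}\label{eq:rec}
N^2q^N\big(\Psi_0'''(u,v,\nabla\Psi_N)+N\,b(u,v)\,\Psi_N\big)=Z_N(u,v).
\end{equation}
Here $Z_N$ is bilinear in the third derivatives of the series $q^{N'}\Psi_{N'}$ with $1\le N'<N$. In particular $Z_1=0$. If these series have no terms of degree less than two, then the tensor $Z_N$ has no terms of degree less than three.

Put $G_0:=[\Psi_0]_2$ and define a polynomial $p\ne0$ by $qp:=[q\Psi_1]_2$. By Lemma~\ref{lem:low}, the part of degree three of \eqref{eq:rec} for $N=1$ is
\begin{equation}\label{eq:p}
G_0'''(u,v,\nabla p)+b(u,v)\,p=0 .
\end{equation}
Suppose that the lemma fails. Let $N\ge2$ be minimal such that $q^N\Psi_N$ has a term of degree less than two. Let $q^N\varphi\ne0$ be its part of lowest degree $m<2$. The part of degree $m+1$ of \eqref{eq:rec} is
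\[
G_0'''(u,v,\nabla\varphi)+N\,b(u,v)\,\varphi=0 .
\]
Hence the rational function $\psi:=\varphi/p^N$ satisfies $G_0'''(u,v,\nabla\psi)=0$ for all $u,v\in H_0$. Taking $u=\nabla\psi$ in \eqref{eq:p}, we obtain $b(\nabla\psi,v)=0$ for all $v\in H_0$. So $\psi$ is constant, and $q^N\varphi$ is a multiple of $(qp)^N$. This has degree $2N>m$, a contradiction.
\end{proof}

We now verify the hypotheses of Theorem~\ref{thm:IST} for $G:=[\Phi_A]_2$. Since $\Theta$ is zero or of degree zero, we also have $G=[\Psi]_2$.

\subsection{Condition (i)}
We have $G|_{q=0}=[\Phi^0]_2$, and each term of $\Phi^0$ involves a single index $i$.

\subsection{Condition (ii)}
Let $n=3$ and $j_1+j_2+j_3=a$. The summand in \eqref{eq:zero} is the value at $\rho$ of the polynomial
\[
(x+x^2+\dots+x^{j_1})(1-x^{j_2})(1-x^{j_3}).
\]
It is monic of degree $a$ and vanishes at $0$ and $1$. So the sum is $a$, and \eqref{eq:zero} equals $1/a$.

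\subsection{Condition (iii)}
This is contained in Lemma~\ref{lem:low}.

\subsection{Condition (iv)}
By Lemma~\ref{lem:key}, the tensor $\Psi_{uv\tau}\Psi_{wz\tau}$ has no terms of degree less than four. As $b$ has degree one, the same lemma shows that the part of degree three of $T_\Psi$ is $T_G$. Thus $T_G$ is the part of degree three of the symmetric tensor \eqref{eq:dual}. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Eisenstein Series}

In this section $\chi=0$, and $q=e^{2\pi\sqrt{-1}\omega/\ell}$ with $\omega$ in the upper half plane.

\begin{defn}
Let $k\ge1$, $0\le d<\ell$ and $\ve^\ell=1$, with $(d,\ve)\ne(0,1)$. We put
\[
E_k^{d,\ve}:=\delta_{k,1}\Big(\frac12-\frac d\ell\Big)+\sum_{m\ge0}\Li_{1-k}(\ve q^{m\ell+d})+(-1)^k\sum_{m\ge1}\Li_{1-k}(\ve^{-1}q^{m\ell-d}).
\]
\end{defn}

Write $\ve q^d=e^{2\pi\sqrt{-1}z}$, so that $z$ is a non-zero $\ell$-torsion point of $\CC/(\ZZ\omega+\ZZ)$. For $k\ge2$, the Lipschitz formula gives
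\[
E_k^{d,\ve}=\frac{(k-1)!}{(-2\pi\sqrt{-1})^k}\sum_{m\in\ZZ}\sum_{m'\in\ZZ}\frac1{(z+m\omega+m')^k}.
\]
Up to normalization, the $E_k^{d,\ve}$, including those with $k=1$, are the standard Eisenstein series of weight $k$ for $\Gamma(\ell)$. They are modular for $k\ne2$ and quasi-modular for $k=2$ \cite[Chapter~4]{DS}.

\begin{thm}\label{thm:eis}
Suppose that $\sum_\nu(1-j_\nu/a_{i_\nu})=2$. With $\Pi$ as in Theorem~\ref{thm:main}, we have
\[
\sum_{N\ge0}\langle\Delta_{i_1,j_1},\dots,\Delta_{i_n,j_n}\rangle_N\,q^N
=\frac12\sum_{d=0}^{\ell-1}\sum_{\alpha\in R_d}\Pi(\alpha)\,E_{n-2}^{d,\ve(\alpha)} .
\]
\end{thm}

The set $R':=R_0\cup\dots\cup R_{\ell-1}$ represents $R$ modulo $\ZZ\delta$, which is the root system $E_6$, $E_7$ or $E_8$. For $n=3$ we need the following identity.

\begin{lem}\label{lem:cubes}
We have $\sum_{\alpha\in R'}(\rk\alpha)\,y(\alpha)^3=-\ell\sum_{i,r}a_i\,y_{i,r}^3$.
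\end{lem}
\begin{proof}
For $0<d<\ell$ one has $m(d)=2$ in Lemma~\ref{lem:roots}. So $y(\alpha)=\sum_i\sum_{r\in I_i}y_{i,r}$, where $I_i$ runs over the subsets with $d_i$ elements, independently for each $i$. As $\sum_ry_{i,r}=0$, the mixed terms cancel and
$\sum_{\alpha\in R_d}y(\alpha)^3=\sum_{i}c_i(d)\sum_ry_{i,r}^3$, where
\[
c_i(d)=\bigg(\binom{a_i-1}{d_i-1}-3\binom{a_i-2}{d_i-2}+2\binom{a_i-3}{d_i-3}\bigg)\prod_{i'\ne i}\binom{a_{i'}}{d_{i'}} .
\]
An index with $a_i=2$ contributes nothing. The other values are listed in Appendix~\ref{app:cubes}. In each case $\sum_dd\,c_i(d)=-\ell a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eis}]
By Theorem~\ref{thm:main}, the terms with $N\ge1$ add up to
\[
\sum_{\beta\in R,\ \rk\beta>0}\Li_{3-n}(\ve(\beta)q^{\rk\beta})\,\Pi(\beta).
\]
Each root $\beta$ of positive rank is uniquely of the form $\alpha+m\delta$ with $\alpha\in R'$ and $m\ge0$. It is also uniquely of the form $m\delta-\alpha$ with $\alpha\in R'$ and $m\ge1$. Both $\ve$ and $\Pi$ are invariant under translation by $\delta$, and $\Pi(-\alpha)=(-1)^n\Pi(\alpha)$. Averaging the two parametrizations, we obtain all the polylogarithms on the right hand side except those with $d=m=0$. The latter form the sum over $R_0$ in the formula for $N=0$.

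It remains to compare the constants when $n=3$. Since $R'$ is stable under $\alpha\mapsto-\alpha$ modulo $\delta$, we have $\sum_{\alpha\in R'}y(\alpha)^3=0$. So Lemma~\ref{lem:cubes} gives
\[
\frac12\sum_{\alpha\in R'}\Big(\frac12-\frac{\rk\alpha}\ell\Big)\frac{y(\alpha)^3}{3!}=\sum_{i,r}\frac{a_i}{12}\,y_{i,r}^3 .
\]
The relevant third derivative of the right hand side is $\kappa$.
\end{proof}

\section{Belyi Maps and Triangulations}

Let $z_1,z_2,z_3\in\PP^1$ be distinct points. Consider the isomorphism classes of non-constant maps $f:\PP^1\to\PP^1$ which are unramified over the other points, and whose ramification index $e_p$ is at most $a_i$ at every $p\in f^{-1}(z_i)$. Take variables $s_{i,j}$, $1\le j<a_i$, of degree $1-j/a_i$, put $s_{i,a_i}:=1$, and define
\[
B_A(s,q):=\sum_f\frac{q^{\deg f}}{|\Aut f|}\prod_{i=1}^3\prod_{p\in f^{-1}(z_i)}s_{i,e_p}.
\]

\begin{thm}\label{thm:belyi}
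Let $x_{i,r}\in\CC[[s]]$ be the solution of $x^{a_i}+\sum_{j=1}^{a_i-1}s_{i,j}x^j=1$ with constant term $\zeta_i^r$. Then
\[
B_A=\bigg[\sum_{d\ge1}\sum_{\alpha\in R_d}\Li_3\Big(q^d\prod_{i,r}x_{i,r}^{-\alpha_{i,r}}\Big)\bigg]_2 .
\]
\end{thm}

The link between $B_A$ and $G_A^+:=G_A-G_A|_{q=0}$ is due to Rossi \cite{R}. We recall it in the form that we need.

\begin{prop}\label{prop:deg}
There are polynomials $c_{a,j}$, $1\le j\le a$, in $a-1$ variables, which depend only on $a$ and $j$, such that $c_{a,a}=1$ and $G_A^+$ is obtained from $B_A$ by the substitution $s_{i,j}=c_{a_i,j}(t_{i,1},\dots,t_{i,a_i-1})$.
\end{prop}
\begin{proof}
Degenerate $\PP^1_A$ to a central line with three tails attached at ordinary nodes $z_i$, the $i$-th tail carrying the $i$-th orbifold point. Apply the degeneration formula \cite{AF}. All twisted classes lie on the tails.

Consider connected genus zero relative maps to a tail of order $a$, with degree $e>0$, with $m\ge1$ contact points and with markings of ages $j_\nu/a$. Their virtual dimension is $e/a+m-2+\sum_\nu(1-j_\nu/a)$. It can vanish only if $m=1$ and $e\le a$. Let $c_{a,e}$ be $e$ times the generating polynomial of these invariants. For $e=a$ there are no markings, and the moduli space is one point with $a$ automorphisms. So $c_{a,a}=1$.

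Since $m=1$, the part of the curve over the central line is connected. It has no insertions, and its virtual dimension is the number of further branch points given by the Riemann--Hurwitz formula. Hence exactly the maps $f$ above contribute, each with weight $1/|\Aut f|$ and with a factor $c_{a_i,e_p}$ for every $p\in f^{-1}(z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:belyi}]
Fix an index $i$, drop it from the notation, and let $1\le j\le a$. The degrees occurring in $\sum_rX_r^j$ are congruent to $-j/a$ modulo $\ZZ$, so they are at least $1-j/a$. We first show that
\begin{equation}\label{eq:cap}
c_{a,j}=\frac1j\Big[\sum_{r=1}^aX_r^j\Big]_{1-j/a}.
\end{equation}
Consider the triple $(1,j,a)$. The only map $f$ of degree $j$ is the cyclic cover. So the coefficient of $q^j$ in the potential is $c_{a,j}/j$ by Proposition~\ref{prop:deg}. On the other hand, the root system is of type $A$, and all roots of positive rank have rank one. The coefficient of $q^j$ in $\Phi^+$ is therefore $j^{-3}\sum_rX_{2,r}^j\sum_rX_{3,r}^j$. The first sum has constant term $j$, and $q^j$ has degree $1+j/a$. Now \eqref{eq:cap} follows from Theorem~\ref{thm:main}.

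Let $\phi(v):=(1+\sum_{j<a}s_jv^{a-j})^{1/a}$, and let
\[
v(z)=z\exp\Big(\sum_{m\ge1}\lambda_mz^m\Big)
\]
be the solution of $v=z\phi(v)$. The polynomial $\lambda_m$ in $s$ has degree $m/a$, and $x_r^{-1}=v(\zeta^{-r})$. Since $\prod_rx_r$ is constant, $\lambda_m=0$ whenever $a\mid m$. Hence $X_r$ becomes $x_r^{-1}$ under the substitution
\[
t_j\longmapsto\tilde t_j(s):=a\sum_{m\equiv-j\ (\mathrm{mod}\ a)}\lambda_m .
\]
The part of lowest degree of $\tilde t_j(s)$ is $t_j(s):=a\lambda_{a-j}$, of degree $1-j/a$. By Lagrange inversion, the coefficient of $z^a$ in $v(z)^j$ is $js_j/a$. So $[\sum_rx_r^{-j}]_{1-j/a}=js_j$, and \eqref{eq:cap} gives $c_{a,j}(t(s))=s_j$.

By Proposition~\ref{prop:deg} and Theorem~\ref{thm:main}, $B_A$ is thus obtained from $[\Phi^+]_2$ by substituting $t=t(s)$. By Lemma~\ref{lem:key}, the terms of $\Phi^+$ of degree less than two do not depend on $t$. So we get the same result if we substitute $t=\tilde t(s)$ in $\Phi^+$ and then take the part of degree two.
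\end{proof}

By a {\it triangulation} we mean a cell decomposition of the oriented sphere in which every face has three sides. Loops and multiple edges are allowed. It is {\it convex} if all valences are at most six. Let $\mathcal T_M$ be the sum of $|\Aut|^{-1}\prod_{j=1}^5s_j^{m_j}$ over the convex triangulations with $2M$ faces, where $m_j$ is the number of vertices of valence $j$ and automorphisms preserve the orientation.

\begin{cor}\label{cor:tri}
Let $x_1,\dots,x_6$ be the solutions of $x^6+s_5x^5+\dots+s_1x=1$, and let $e_m(k)$ be the $m$-th elementary symmetric function of $x_1^{-k},\dots,x_6^{-k}$. Let $\psi(v)\in\{0,\pm1\}$ be congruent to $v$ modulo $3$. With $\deg s_j=1-j/6$, we have
\begin{align*}
\mathcal T_M={}&\sum_{uv=M}\frac1{u^3}\Big[e_1(u)e_1(-u)+\frac{(-1)^u}9e_2(3\psi(v)u)\Big]_2\\
&+\sum_{\substack{uv=M\\ v\ \mathrm{odd}}}\frac1{u^3}\Big[\frac14e_3(2u)+\frac1{36}e_1(6\psi(v)u)\Big]_2 .
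\end{align*}
\end{cor}
\begin{proof}
Triangulations with $2M$ faces correspond to Belyi maps of degree $6M$ with all indices equal to $2$ over $z_1$ and to $3$ over $z_2$. So $\mathcal T_M$ is the coefficient of $q^{6M}$ in $B_{(2,3,6)}$ at $s_{1,1}=s_{2,1}=s_{2,2}=0$.

By Lemma~\ref{lem:roots}, for $d\equiv1,2,3,4,5$ modulo $6$ the sum $\sum_{\alpha\in R_d}\prod x_{i,r}^{-k\alpha_{i,r}}$ vanishes unless $6\mid kd$. In that case it equals, respectively,
\[
6e_1(k),\quad 3(-1)^ke_2(k),\quad 2e_3(k),\quad 3e_4(k),\quad 6e_5(k).
\]
For $6\mid d$, it is $e_1(k)e_1(-k)$ up to an additive constant. Multiply by $k^{-3}$ and sum over $kd=6M$. The formula follows since $e_{6-m}(k)=(-1)^ke_m(-k)$ and $[e_m(0)]_2=0$.
\end{proof}

\appendix
\section{Data for the root sums}

\subsection{The numbers $|R_d|$}
The following table is read off from Lemma~\ref{lem:roots}. For $\chi>0$ all further sets $R_d$, $d>0$, are empty. For $\chi=0$ the row is periodic.
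\[
\begin{array}{c|l||c|l}
A&|R_1|,\ |R_2|,\ \dots&A&|R_1|,\ |R_2|,\ \dots\\ \hline
(1,a_2,a_3)&a_2a_3&(2,3,5)&30,\ 30,\ 20,\ 15,\ 6,\ 5\\
(2,2,a_3)&4a_3,\ \binom{a_3}2&(3,3,3)&27,\ 27,\ 18\\
(2,3,3)&18,\ 9,\ 2&(2,4,4)&32,\ 36,\ 32,\ 26\\
(2,3,4)&24,\ 18,\ 8,\ 3&(2,3,6)&36,\ 45,\ 40,\ 45,\ 36,\ 38
\end{array}
\]

\subsection{The numbers $c_i(d)$ in Lemma~\ref{lem:cubes}}\label{app:cubes}
\[
\begin{array}{c|c|l|c}
A&a_i&c_i(1),\ \dots,\ c_i(\ell-1)&\sum_dd\,c_i(d)\\ \hline
(3,3,3)&3&9,\ -9&-9\\
(2,4,4)&4&8,\ 0,\ -8&-16\\
(2,3,6)&3&12,\ -15,\ 0,\ 15,\ -12&-18\\
(2,3,6)&6&6,\ 6,\ 0,\ -6,\ -6&-36
\end{array}
\]

\subsection{Examples}
These examples are not used in the proofs. The summands are ordered by increasing rank. For $A=(2,3,5)$, Theorem~\ref{thm:main} gives
\begin{align*}
\langle\ \rangle_{60}&=\frac{30}{60^3}+\frac{30}{30^3}+\frac{20}{20^3}+\frac{15}{15^3}+\frac6{12^3}+\frac5{10^3}=\frac1{60},\\
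\langle\Delta_{3,4},\Delta_{3,4}\rangle_{48}&=\frac{1+3+3+2+1}{40}=\frac14 .
\end{align*}
Both values agree with the potential printed in \cite{IST2}. For $A=(2,3,6)$ and twelve insertions of $\Delta_{3,5}$, it gives
\[
\frac{\langle\Delta_{3,5},\dots,\Delta_{3,5}\rangle_6}{12!}
=\frac{362797056+257926032+25159680-28944}{12!\cdot6^{12}}=\frac{809}{2^{15}\,3^{13}\,5^2},
\]
to be compared with the constant in the count of convex triangulations in \cite{ES}. In Corollary~\ref{cor:tri}, the coefficient of $s_2^3$ in $\mathcal T_1$ is $1/6$, and that of $s_3^4$ in $\mathcal T_2$ is $1/12$. They count the doubled triangle and the tetrahedron.

\end{document}
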